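# A short proof of conditional asymptotic normality for population-size-dependent branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braunsteins, Hautphenne and Minuesa proved that, conditional on survival, the maximum likelihood estimator of the offspring mean in a population-size-dependent branching process is $Q$-consistent and asymptotically normal. Their proof uses quasi-compact operators, a maximal exit-time coupling and the martingale central limit theorem. We give a short proof from textbook facts that uses none of these and no rate of convergence. The proof includes the construction of the eigenvectors that appear in the statement.

## 1. The theorem

Let $\mathbb N=\{1,2,\dots\}$. For $x\in\mathbb N$, let $\xi(x)$ be an offspring variable with law $(p_k(x))_{k\ge0}$ and mean $m(x)$, where $p_0(x)>0$ and $p_0(x)+p_1(x)<1$. The branching process $(Z_n)$ is the Markov chain that moves from $x$ to a sum of $x$ independent copies of $\xi(x)$ and is absorbed at $0$. Put $Q_{xy}=\mathbb P_x(Z_1=y)$ for $x,y\in\mathbb N$. We assume:

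- **(A1)** $Q$ is irreducible.
- **(A2)** $\bar m:=\limsup_{x\to\infty}m(x)<1$.
- **(A3)** $\sup_x\mathbb E[\xi(x)^\nu]<\infty$ for every $\nu\in\mathbb N$.

With the convention $0/0=0$, the estimator of $m(z)$ is

$$
\hat m_n(z)=\frac{\sum_{k=1}^n Z_k\mathbf 1\{Z_{k-1}=z\}}{z\sum_{k=1}^n\mathbf 1\{Z_{k-1}=z\}}.
$$

**Theorem.** *Assume (A1)–(A3).*

**(a)** *There are $\rho\in(0,1]$, a strictly positive row vector $u$ and a strictly positive column vector $v$ such that*

$$
uQ=\rho u,\qquad Qv=\rho v,\qquad \sum_xu_x=\sum_xu_xv_x=1,\qquad \rho^{-n}(Q^n)_{xy}\to v_xu_y. \tag{1}
$$

*Put $P_{xy}=Q_{xy}v_y/(\rho v_x)$ and $\pi_x=u_xv_x$. For every $z\in\mathbb N$, the following are finite:*

$$
m^\uparrow(z)=\sum_y\frac yz\,P_{zy},\qquad \sigma^{2\uparrow}(z)=\sum_y\Big(\frac yz-m^\uparrow(z)\Big)^2P_{zy}.
$$

**(b)** *Fix $i\in\mathbb N$ and a finite set $D\subset\mathbb N$. Under $\mathbb P_i(\,\cdot\mid Z_n>0)$, the vector*

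$$
T_n=\Big(\sqrt n\,\big(\hat m_n(z)-m^\uparrow(z)\big)\Big)_{z\in D}
$$

*converges in law to a vector $G$ of independent centred normal variables with variances $\sigma^{2\uparrow}(z)/\pi_z$.*

This contains all of [1, Theorem 1]. The relations (1) determine $\rho,u,v$, so these are the objects of [1], and $P$ is the transition matrix of the *$Q$-process*. Taking $D=\{z\}$ gives $Q$-consistency,

$$
\mathbb P_i\big(|\hat m_n(z)-m^\uparrow(z)|>\varepsilon\mid Z_n>0\big)\to0\qquad(\varepsilon>0),
$$

and asymptotic normality,

$$
\mathbb P_i\Big(\sqrt{nu_zv_z/\sigma^{2\uparrow}(z)}\,\big(\hat m_n(z)-m^\uparrow(z)\big)\le t\ \Big|\ Z_n>0\Big)\to\Phi(t)\qquad(t\in\mathbb R).
$$

The last formula presupposes $\sigma^{2\uparrow}(z)>0$, while (b) also covers zero variance. Taking $|D|=2$ gives a joint limit with diagonal covariance matrix. This is the sense in which [1] proves the estimators asymptotically uncorrelated.

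**On (A1).** The arXiv version of [1] prints (A1) as "$(Q^n)_{zz}>0$ for some $z$ and $n$". However, its theorem is formulated through strictly positive $u,v$ with $(Q^n)_{xy}\sim\rho^nv_xu_y$, which forces irreducibility. The authors state irreducibility explicitly in their sequel [2, (C1)].

Irreducibility is also necessary for the conclusion to hold for all $i$ and $z$. If $z$ cannot be reached from $i$, then $\hat m_n(z)=0/0$ for all $n$, whereas $m^\uparrow(z)\ge1/z$. So our form of (A1) loses nothing. The binary-splitting examples of [1], in which odd sizes cannot be reached, are covered in Section 4.

## 2. Previous work and what is new

The only previous proof of the theorem that I know is the one in [1]. The table compares its steps with ours.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Obtain $\rho,u,v$ | Gosselin's quasi-compactness theorem [3] | Limits of finite Perron vectors |
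| Limit law for the $Q$-process | Martingale central limit theorem | Central limit theorem for i.i.d. sums |
| Discard the last generations | High-moment tail bounds under two laws | Same estimate as for the limit law |
| Condition on survival | MEXIT coupling [4] and spectral-gap estimates | Dominated convergence over the endpoint |

There are several related results.

- Matthews [5] proved a conditional central limit theorem for finite chains.
- Oçafrain [6] proved one for time integrals of bounded functions of a continuous-time process. He also shows asymptotic independence from the endpoint. He assumes exponential convergence to quasi-stationarity in a weighted norm.
- Ferrari, Kesten and Martínez [7] gave a general criterion for asymptotics of type (1), and a conditional central limit theorem for the subcritical contact process. Further criteria are in [8, 9].
- Lalovic, Georgiou and Kiss [10] recently proved asymptotic normality of likelihood estimators for finite birth–death chains, under the law of the $Q$-process.

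None of these results is used below.

**What is new** is a self-contained proof of the full theorem that needs no spectral gap or coupling and never analyses the time-inhomogeneous conditioned chain. It also shows that finitely many moments suffice (Section 4).

The individual devices are classical. Power Lyapunov functions for this model come from Gosselin [3]. Finite truncation goes back to Seneta [11], and Lyapunov tightness of truncations appears for stochastic matrices in [12]. Step 2 uses the independent-array method of Derman [13] and Billingsley [14], with the usual proof of Anscombe's random-index theorem [15]. The domination in Step 3 is that used for Yaglom limits by Seneta and Vere-Jones [16].

Besides elementary measure theory, we use three textbook facts.

- **(F1)** A finite nonnegative matrix has nonzero nonnegative left and right eigenvectors for its spectral radius. Passing to a principal submatrix does not increase the spectral radius.
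- **(F2)** If an irreducible aperiodic transition matrix $P$ on a countable set has a stationary distribution $\pi$, then $(P^n)_{xy}\to\pi_y$. From any starting state, the fraction of time spent at $y$ tends to $\pi_y$ almost surely.
- **(F3)** Partial sums $S(r)$ of centred i.i.d. variables of finite variance $s^2$ satisfy $S(r)/\sqrt r\Rightarrow N(0,s^2)$. They also satisfy Kolmogorov's inequality, $\mathbb P(\max_{k\le r}|S(k)|>a)\le rs^2/a^2$.

## 3. Proof

### Step 1. The eigenvectors

Let $\rho_N$ be the spectral radius of the restriction of $Q$ to $\{1,\dots,N\}$. It is nondecreasing in $N$, at most $1$, and positive once $\{1,\dots,N\}$ contains a cycle. Hence $\rho_N\uparrow\rho$ for some $\rho\in(0,1]$.

For $\nu\in\mathbb N$, expand the $\nu$th power of a sum of $x$ independent copies of $\xi(x)$. Each term with distinct indices has mean $m(x)^\nu$. There are at most $\nu^2x^{\nu-1}$ other terms, and each has mean at most $\mathbb E[\xi(x)^\nu]$ by Hölder's inequality. Thus

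$$
\sum_yQ_{xy}\,y^\nu\le x^\nu m(x)^\nu+\nu^2x^{\nu-1}\,\mathbb E[\xi(x)^\nu]. \tag{2}
$$

By (A2), we can fix $\nu$ and $\theta$ with $\bar m^\nu<\theta<\rho$. Put $V_x=x^\nu$. By (2) and (A3), there are a finite set $K$ and a constant $b$ such that

$$
QV\le\theta V+b\mathbf 1_K. \tag{3}
$$

For $N$ so large that $\rho_N>\theta$, take the left and right eigenvectors $u^N,v^N$ given by (F1), extended by zero to $\mathbb N$. Then

$$
(u^NQ)_x=\rho_Nu^N_x,\qquad (Qv^N)_x=\rho_Nv^N_x\qquad(x\le N). \tag{4}
$$

Normalise them by $\sum_xu^N_x=1$ and $\max_x v^N_x/V_x=1$, and let $x_N$ attain the maximum. Inequality (3) stops both vectors from escaping to infinity:

- We have $\rho_N\,u^NV\le u^NQV\le\theta\,u^NV+b$. So $u^NV\le b/(\rho_N-\theta)$, and the probability vectors $u^N$ are tight.
- We have $\rho_NV_{x_N}=(Qv^N)_{x_N}\le(QV)_{x_N}$. Since $\rho_N>\theta$, this forces $x_N\in K$.

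Pass to a subsequence along which $u^N\to u$ in $\ell^1$, $v^N\to v$ pointwise, and $x_N$ is constant. Then $u$ is a probability vector, $0\le v\le V$ and $v\ne0$. Fatou's lemma gives $uv\le uV<\infty$.

Let $N\to\infty$ in (4), using $\ell^1$ convergence in the first equation and domination by $V$ in the second. This gives $uQ=\rho u$ and $Qv=\rho v$. By irreducibility, $u$ and $v$ are strictly positive. Rescale $v$ so that $uv=1$.

The matrix $P$ is now stochastic and irreducible, and $\pi P=\pi$. It is also aperiodic: some $x$ has $Q_{x1}>0$, so $p_1(x)>0$ and $Q_{xx}\ge p_1(x)^x>0$. By (F2),

$$
\frac{(Q^n)_{xy}\,v_y}{\rho^nv_x}=(P^n)_{xy}\to u_yv_y,
$$

which completes (1). Finally, $v_y=O(y^\nu)$, so (2) with exponent $\nu+2$ gives $\sum_yy^2P_{zy}<\infty$. This proves (a).

### Step 2. In the $Q$-process, the estimators are sample means

Take independent variables $Y_{x,r}$, for $x,r\in\mathbb N$, with $\mathbb P(Y_{x,r}=y)=P_{xy}$. Define a process $X$ that starts at $i$ and, on its $r$th visit to $x$, moves next to $Y_{x,r}$. The steps of any given path use distinct entries of this array, so $X$ is a Markov chain with matrix $P$. Let $T_n^\uparrow$ be the statistic $T_n$ computed from $X_0,\dots,X_n$.

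**Claim.** *We have $T_n^\uparrow\Rightarrow G$. If $\ell=\ell(n)$ are integers with $\ell/n\to1$, then $T_n^\uparrow-T_\ell^\uparrow\to0$ in probability.*

*Proof.* Fix $z\in D$ and put

$$
S_z(r)=\sum_{s=1}^r\Big(\frac{Y_{z,s}}z-m^\uparrow(z)\Big),\qquad J=\#\{0\le k<\ell:X_k=z\},\qquad r_n=\lfloor n\pi_z\rfloor .
$$

By (F2), $J/n\to\pi_z$ almost surely. When $J>0$, the $z$-coordinate of $T_\ell^\uparrow$ is

$$
T_\ell^\uparrow(z)=\frac{\sqrt{\ell n}}{J}\cdot\frac{S_z(J)}{\sqrt n}.
$$

For $\varepsilon>0$ and $0<\delta<\pi_z$, Kolmogorov's inequality on each side of $r_n$ gives

$$
\mathbb P\big(|S_z(J)-S_z(r_n)|>\varepsilon\sqrt n\big)\le\mathbb P\big(|J-r_n|>\delta n\big)+\frac{2\delta\,\sigma^{2\uparrow}(z)}{\varepsilon^2}.
$$

Letting $n\to\infty$ and then $\delta\to0$ shows that the left side tends to $0$. Since $\sqrt{\ell n}/J\to1/\pi_z$ and $S_z(r_n)/\sqrt n$ is bounded in $L^2$, we obtain

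$$
T_\ell^\uparrow(z)-\frac{S_z(\lfloor n\pi_z\rfloor)}{\pi_z\sqrt n}\to0\quad\text{in probability}. \tag{5}
$$

For different $z$, the subtracted terms use different rows of the array, so they are independent. By (F3) they converge jointly in law to $G$. They do not depend on $\ell$, and (5) holds in particular for $\ell=n$. Both assertions follow. ∎

### Step 3. Sum over the endpoint

For a path $i=x_0,x_1,\dots,x_n=y$ in $\mathbb N$, the definition of $P$ telescopes:

$$
\prod_{k=1}^nQ_{x_{k-1}x_k}=\frac{\rho^nv_i}{v_y}\prod_{k=1}^nP_{x_{k-1}x_k}.
$$

Let $f:\mathbb R^D\to[-1,1]$ be Lipschitz. Summing over paths gives

$$
\frac{\mathbb E_i[f(T_n);\,Z_n>0]}{\rho^nv_i}=\sum_y\frac{\mathbb E[f(T_n^\uparrow);\,X_n=y]}{v_y}. \tag{6}
$$

Stationarity gives $\pi_i(P^n)_{iy}\le\pi_y$, that is,

$$
\mathbb P(X_n=y)\le\pi_y/\pi_i\qquad\text{for all }n,y. \tag{7}
$$

So the $y$th term in (6) has absolute value at most $u_y/\pi_i$, which is summable.

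To find the limit of that term, put $k=\lfloor\sqrt n\rfloor$ and $\ell=n-k$. The Markov property at time $\ell$ and (7) give

$$
\Big|\mathbb E[f(T_\ell^\uparrow);X_n=y]-\pi_y\,\mathbb Ef(T_\ell^\uparrow)\Big|
\le\mathbb E\big|(P^k)_{X_\ell,y}-\pi_y\big|
\le\sum_x\frac{\pi_x}{\pi_i}\big|(P^k)_{xy}-\pi_y\big|.
$$

The last sum tends to $0$ by (F2) and dominated convergence. By the Claim, $\mathbb E|f(T_n^\uparrow)-f(T_\ell^\uparrow)|\to0$ and $\mathbb Ef(T_\ell^\uparrow)\to\mathbb Ef(G)$. Hence the $y$th term in (6) tends to $u_y\,\mathbb Ef(G)$.

By dominated convergence and $\sum_yu_y=1$, the expression (6) tends to $\mathbb Ef(G)$. Dividing by the case $f=1$ gives

$$
\mathbb E_i[f(T_n)\mid Z_n>0]\to\mathbb Ef(G).
$$

Bounded Lipschitz functions determine convergence in law, so (b) holds and the theorem is proved. ∎

## 4. Complements

These remarks are not needed for the theorem.

**Fewer moments.** The number $\rho=\lim\rho_N$ is defined without any moment assumption. The proof of (b) uses (A3) only through

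$$
\sup_x\mathbb E[\xi(x)^\nu]<\infty\qquad\text{and}\qquad\mathbb E[\xi(z)^{\nu+2}]<\infty\quad(z\in D),
$$

for a single $\nu\in\mathbb N$ with $\bar m^\nu<\rho$. If $m(x)\to0$, as in the Beverton–Holt and Ricker models, we can take $\nu=1$. A finite third moment at the sizes being estimated then suffices.

**Binary splitting.** Let $E=\{y:Q_{xy}>0\text{ for some }x\}$ be the set of attainable sizes. Replace (A1) by the assumption that $Q$ restricted to $E$ is irreducible and aperiodic. This holds for binary splitting, where $E=2\mathbb N$ and $Q_{22}>0$. Then the theorem holds for every $i\in\mathbb N$ and every finite $D\subset E$, except that $u$ vanishes off $E$.

To see this, construct $u$ and $v$ as in Step 1. The eigenvector equations show that $u$ is positive exactly on $E$ and that $v$ is positive on $E$. Every state leads into $E$, so $v$ is positive everywhere. The chain $X$ lies in $E$ from time $1$, so the conclusions of (F2) hold from every state. Only (7) needs replacing, when $i\notin E$.

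Put $W_x=x^{\nu+2}$. By (2) and the positivity of $v$, we have $QW\le\theta W+cv$ for some constant $c$. Iterating gives

$$
\rho^{-n}Q^nW\le W+\frac{c}{\rho-\theta}\,v.
$$

Therefore $\mathbb P(X_n=y)\le w_y:=C_i\,v_y\,y^{-\nu-2}$ for a constant $C_i$ and all $n,y$. Both $\sum_y w_y$ and $\sum_y w_y/v_y$ are finite. These are the only properties of the bound $\pi_y/\pi_i$ used in Step 3, so that step applies with $w_y$ in its place.

**Scope.** The coupling estimates of [1, Theorem 3] have a separate use in simulation. We bypass them and do not reprove them.
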